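\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{importedtheorem}[theorem]{Imported Theorem}
\newtheorem{openproblem}[theorem]{Open Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mI}{\mathbf{I}}
\newcommand{\mL}{\bm{L}}
\newcommand{\mW}{\bm{W}}
\newcommand{\mX}{\bm{X}}
\newcommand{\mY}{\bm{Y}}
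\newcommand{\mZ}{\bm{Z}}
\newcommand{\mP}{\bm{P}}
\newcommand{\vu}{\bm{u}}
\newcommand{\vv}{\bm{v}}
\newcommand{\vb}{\bm{b}}
\newcommand{\vx}{\bm{x}}
\newcommand{\vy}{\bm{y}}
\newcommand{\tp}{^{\mathsf{T}}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\adj}{adj}

\title{Spectral Sparsification with\\ Fewer than Logarithmically Many Random Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An average of independent random spanning trees, suitably reweighted, is a simple sparse model for a graph. On $n$ vertices, about $\log n$ trees give a spectral approximation with constant distortion. With fewer trees, the available concentration inequalities say nothing about the smallest eigenvalue, and the quality of the approximation has remained unknown.

This paper determines the tradeoff. For every $K\ge2$, the worst-case distortion of $K$ random spanning trees is $n^{\Theta(1/K)}$, up to a constant factor. When $K\to\infty$ and $K=o(\log n)$, it is $n^{(1+o(1))/K}$. The upper bound holds for all weighted graphs. The lower bound holds for a graph of maximum degree three, under every reweighting of the sampled edges. In addition, four random trees have expected total spectral stretch $\cO(n)$.

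The upper bounds extend to independent samples from any finite projection determinantal process. The proof controls negative moments of the sampled matrix after adding a few independent edges, and it then uses some of the trees to simulate those edges.
\end{abstract}

\section{Introduction}

Sparse approximations let us compute with large graphs at a fraction of the cost. In \emph{spectral sparsification}, we replace a graph by a reweighted subgraph whose Laplacian has nearly the same quadratic form~\cite{BSST13}. One basic construction draws several independent random spanning trees and averages them. The result is always connected, it is unbiased, and it has at most $Kn$ edges when we use $K$ trees on $n+1$ vertices.

Goyal, Rademacher \& Vempala~\cite{GRV09} discovered that very few trees can be enough. In a graph of bounded degree, the union of \emph{two} random spanning trees approximates every cut within a factor $\cO(\log n)$. Batson et al.~\cite{BSST13} asked whether a small number of trees also yields a spectral approximation. This question has been answered for $K\gtrsim\log n$ trees~\cite{KS18,KKS22}. The range $K\ll\log n$, which includes the original setting of constant $K$, has stayed open.

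\paragraph{Theory.}
We find the spectral distortion of $K$ random spanning trees throughout this range. It is $n^{\Theta(1/K)}$, and the constant in the exponent tends to one as $K$ grows. In particular, no constant number of trees gives a spectral analog of the $\cO(\log n)$ bound for cuts. The number of trees needed for polylogarithmic distortion has order $\log n/\log\log n$.

\paragraph{Method.}
The largest eigenvalue of a tree average is easy to control, and the smallest is the obstacle. We bound the smallest eigenvalue with negative matrix moments, which can exploit the fact that a spanning tree has full rank.

\paragraph{Why it matters.}
Random spanning trees are a special case of volume sampling, and our analysis covers the general case. It shows that repeated volume sampling has a useful guarantee at sample sizes where independent row sampling need not even produce an invertible matrix.

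\subsection{Context: Sparsification by random trees}

Let $G$ be a connected graph on $n+1$ vertices, with edge set $\cE$ and positive weights $w_f$. Write $\vb_f$ for the signed incidence vector of an edge $f$. The Laplacian and the effective resistances are
\[
\mL_G:=\sum_{f\in\cE}w_f\,\vb_f\vb_f\tp
\quad\text{and}\quad
R_f:=\vb_f\tp\mL_G^{\dagger}\vb_f .
\]
A \emph{random spanning tree} takes the value $T$ with probability proportional to $\prod_{f\in T}w_f$. It contains the edge $f$ with probability $w_fR_f$, which dictates the following unbiased estimator of $\mL_G$.

\begin{definition}[Tree average]\label{def:average}
Draw independent random spanning trees $T_1,\dots,T_K$ of $G$. Their \emph{average} is the Laplacian
\[
\mL_K:=\frac1K\sum_{i=1}^K\sum_{f\in T_i}\frac{\vb_f\vb_f\tp}{R_f}.
\]
Its \emph{distortion} is the least ratio $\beta/\alpha$ of positive numbers for which $\alpha\mL_G\preceq\mL_K\preceq\beta\mL_G$.
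\end{definition}

Table~\ref{tab:prior} summarizes the literature. Fung et al.~\cite{FHHP11} showed that $\cO(\log^2n)$ trees approximate all cuts of a weighted graph. Kyng \& Song~\cite{KS18} obtained a spectral approximation from the same number of trees, and they proved that one tree already achieves $\beta=\cO(\log n)$. Kaufman, Kyng \& Sold\`a~\cite{KKS22} reduced the number of trees to $\cO(\log n)$.

These spectral results come from matrix Chernoff inequalities. The lower-tail estimate has failure probability at least $n\e^{-\cO(K)}$, so it is vacuous when $K\ll\log n$. In that range, the best guarantee we know follows from a formula for volume sampling~\cite{DWH22}. It gives $\alpha\gtrsim n^{-2}$ for one tree, and it does not improve with $K$.

\begin{table}[t]
\centering\small
\begin{tabular}{@{}llll@{}}\toprule
Number of trees & Graphs & Guarantee & Source\\\midrule
$2$ & Bounded degree, unweighted & Cuts within $\cO(\log n)$ & \cite{GRV09}\\
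$\cO(\log^2 n)$ & All & Cuts within $\cO(1)$ & \cite{FHHP11}\\
$1$ & All & Distortion $\cO(n^2\log n)$ & \cite{KS18,DWH22}\\
$\cO(\log^2 n)$ & All & Distortion $\cO(1)$ & \cite{KS18}\\
$\cO(\log n)$ & All & Distortion $\cO(1)$ & \cite{KKS22}\\\midrule
Any $K\ge2$ & All & Distortion $\cO(n^{6/K})$ & Theorem~\ref{thm:trees}\\
$K\ge 50/\eps^2$ & All & Distortion $\cO_\eps(n^{(1+2\eps)/K})$ & Theorem~\ref{thm:trees}\\
Any $K\ge2$ & A graph of degree three & Distortion $\Omega(n^{1/K})$ & Theorem~\ref{thm:example}\\\bottomrule
\end{tabular}
\caption{\textbf{Random spanning trees: Comparison.} Each statement holds with constant probability. Other constructions achieve constant distortion with $\cO(n)$ edges~\cite{BSS12}; the table concerns random trees only.}
\label{tab:prior}
\end{table}

\subsection{The distortion of $K$ random trees}

Our main result applies to every graph and to every number $K\ge2$ of trees.

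\begin{theorem}[Few trees approximate every graph]\label{thm:trees}
Let $G$ be a connected weighted graph on $n+1$ vertices. Fix $K\ge2$ and $\delta\in(0,1)$. With probability at least $1-\delta$,
\[
\alpha\,\mL_G\preceq\mL_K\preceq\Big(3+\frac{2\log(4n/\delta)}{K}\Big)\mL_G
\quad\text{where}\quad
\alpha=\frac1{850}\Big(\frac{\delta}{4n}\Big)^{5/K}.
\]
If $\eps\in(0,1]$ and $K\ge50/\eps^2$, the same statement holds with
\[
\alpha=\frac{\eps^3}{8500}\Big(\frac{\delta}{4n}\Big)^{(1+\eps)/K}.
\]
\end{theorem}

The new content is the lower inequality. The upper inequality is of the kind proved in~\cite{KS18,KKS22}, and we include a short proof. A simple example shows that the exponent $1/K$ cannot be improved.

\begin{theorem}[A matching example]\label{thm:example}
Suppose that $K\ge2$ and $\ell:=\lfloor n^{1/K}\rfloor\ge3$. There is a connected unweighted graph on $n+1$ vertices, with maximum degree three, that has the following property. With probability at least $1-1/\e$, every weighted graph supported on $T_1\cup\dots\cup T_K$ has distortion at least $\ell-1$.
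\end{theorem}

\begin{corollary}[The tradeoff]\label{cor:tradeoff}
Let $D(n,K)$ be the supremum of the median distortion of $\mL_K$ over connected weighted graphs on $n+1$ vertices. Then
\[
\tfrac13\,n^{1/K}\le D(n,K)\le \mathrm{C}\,n^{6/K}\quad\text{for all $K\ge2$}.
\]
If $K\to\infty$ and $K=o(\log n)$, then $D(n,K)=n^{(1+o(1))/K}$.
\end{corollary}

The large distortion is confined to a few directions. The next result shows that the average direction is approximated within a constant factor by a constant number of trees.

\begin{theorem}[Four trees have linear total stretch]\label{thm:stretch}
For every connected weighted graph on $n+1$ vertices,
\[
\E\sum_{f\in\cE}w_f\cdot\vb_f\tp\mL_4^{\dagger}\vb_f=\E\tr\big(\mL_4^\dagger\mL_G\big)\le\mathrm{C}\,n.
\]
\end{theorem}

For a fixed value of $K$, we determine the exponent only up to a constant factor. In particular, our bound for $K=2$ is no better than the known bound for one tree. Section~\ref{sec:discussion} states what remains open.

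\subsection{Beyond graphs: Determinantal bases}\label{sec:general}

Our arguments use nothing about graphs beyond a determinantal formula. Let $(\vv_f:f\in\cE)$ be a finite family of nonzero vectors in $\R^n$ with $\sum_f\vv_f\vv_f\tp=\mI$. Define $p_f:=\|\vv_f\|^2$ and $\vu_f:=\vv_f/\|\vv_f\|$, so that
\begin{equation}\label{eq:isotropy}
\sum_{f\in\cE}p_f\,\vu_f\vu_f\tp=\mI
\quad\text{and}\quad
\sum_{f\in\cE}p_f=n.
\end{equation}
For a vector $a=(a_f)$ of nonnegative counts, write $\mW(a):=\sum_fa_f\,\vu_f\vu_f\tp$. We identify a subset of $\cE$ with its indicator vector.

\begin{definition}[Determinantal basis]
A \emph{determinantal basis} is a random $n$-element subset of $\cE$ that takes the value $T$ with probability $\det(\bm V_T)^2$. The matrix $\bm V_T$ has columns $(\vv_f:f\in T)$.
\end{definition}

This distribution is also known as a projection determinantal point process, or as volume sampling. The matrix $\mW(T)$ is always positive definite. The following estimate is the source of the lower inequality in Theorem~\ref{thm:trees} and of Theorem~\ref{thm:stretch}.

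\begin{theorem}[Few eigenvalues are small]\label{thm:count}
Fix integers $k,j\ge1$, and set $K:=k+2j-1$. Draw independent determinantal bases $T_1,\dots,T_K$, and form $\mW:=\sum_{i=1}^K\mW(T_i)$. For each $A\ge0$,
\[
\E\,\#\{\text{eigenvalues of $\mW$ below $\theta(A)$}\}\le2n\,\e^{-A},
\quad\text{where}\quad
\theta(A):=\frac{j^2}{34(j+A)}\exp\Big(-\frac{(1+1/j)A}{k}\Big).
\]
\end{theorem}

For instance, the $\vv_f$ may be the rows of an orthonormal basis for the range of a tall matrix. The proof of Theorem~\ref{thm:trees} then shows that $K$ rounds of volume sampling, with leverage-score weights, give a subspace embedding with $Kn$ rows and distortion $\cO(n^{6/K})$. By contrast, independent sampling from the coordinate basis needs about $n\log n$ draws just to reach full rank. Nouy \& Michel~\cite{NM23} proposed repeated determinantal sampling for least-squares approximation. They obtained guarantees comparable to those for independent sampling, and they observed that far fewer samples suffice in practice.

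\subsection{How to bound the smallest eigenvalue}

\paragraph{Intuition: Rare events must coincide.}
Suppose that each tree underestimates a given direction by a factor $\theta$ with probability about $\theta$. All $K$ trees do so with probability about $\theta^K$. Among $n$ directions, the first failure should appear when $n\theta^K\approx1$. The proof makes this picture rigorous in three steps.

\paragraph{Negative moments (Section~\ref{sec:multiply}).}
An average of $k$ independent positive definite matrices with $\E\mX^{-1}\preceq\lambda^{-1}\mI$ has smallest eigenvalue at least of order $\lambda n^{-1/k}$. Unfortunately, a single tree has no dimension-free negative moment of any order (Remark~\ref{rem:k2r}).

\paragraph{Sprinkling (Section~\ref{sec:sprinkle}).}
The defect disappears when we add a sparse set of independent edges to the tree, in the manner of sprinkling arguments from percolation theory. Here we use an identity due to Derezi\'nski, Warmuth \& Hsu~\cite{DWH22}.

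\paragraph{Simulation (Section~\ref{sec:simulate}).}
The tree average contains no independent edges, so we extract them from $2j-1$ of the trees. The extraction is imperfect, and we must add fictitious \emph{ghost} edges to complete the sample. The main new estimate shows that the ghosts have a very small conditional mean, given the trees. Jensen's inequality then allows us to remove them.

\subsection{Outline}

Section~\ref{sec:moments} bounds negative moments in the presence of independent samples. Section~\ref{sec:simulate} simulates those samples with determinantal bases. Section~\ref{sec:count} combines the two parts to prove Theorem~\ref{thm:count}. Section~\ref{sec:graphs} derives the results for graphs, and Section~\ref{sec:conclusion} concludes.

\subsection{Notation and terminology}

The symbol $\preceq$ is the semidefinite order, ${}^\dagger$ is the pseudoinverse, and $\adj$ is the adjugate. We write $(x)_+:=\max\{x,0\}$. Logarithms are natural, and $\mathrm{C}$ is a universal constant that may vary between statements.

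A \emph{Poisson sample with rate $\lambda$} is a random count vector $N=(N_f:f\in\cE)$ whose entries are independent Poisson variables with means $\lambda p_f$. By~\eqref{eq:isotropy}, it satisfies $\E\mW(N)=\lambda\mI$.

For $S\subseteq\cE$, let $\mP_S$ be the orthogonal projector onto the span of $\{\vu_f:f\in S\}$. The \emph{overlap} of $f$ with $S$ is
\[
\varphi_f(S):=\|\mP_S\vu_f\|^2\in[0,1].
\]
The overlap increases with $S$.

We use several standard facts from matrix analysis~\cite{Bha97,Tro15}. The logarithm is operator concave. The function $\mX\mapsto\tr\exp\mX$ is convex and increasing. On positive definite matrices, $\mX\mapsto\tr\mX^{-k}$ is convex and decreasing.

\section{Negative moments via sprinkling}\label{sec:moments}

This section proves a version of our main estimate for a simpler model, in which the bases are accompanied by a Poisson sample. Section~\ref{sec:multiply} treats general independent sums, and Section~\ref{sec:sprinkle} supplies the input that we need for one basis.

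\subsection{Core observation: Negative moments multiply}\label{sec:multiply}

We rely on a well-known consequence of Lieb's concavity theorem.

\begin{importedtheorem}[Subadditivity of matrix cumulants {\cite[Lem.~3.5.1]{Tro15}}]\label{imp:lieb}
Let $\bm H_1,\dots,\bm H_k$ be independent random symmetric matrices of the same size, with $\E\exp\bm H_i$ finite. Then
\[
\E\tr\exp\Big(\sum_i\bm H_i\Big)\le\tr\exp\Big(\sum_i\log\E\exp\bm H_i\Big).
\]
\end{importedtheorem}

Applied to the logarithms of the summands, it converts one negative moment into $k$ negative moments.

\begin{lemma}[Negative moments of a sum]\label{lem:multiply}
Let $\mX_1,\dots,\mX_k$ be independent random $n\times n$ positive definite matrices with $\E\mX_i^{-1}\preceq\lambda^{-1}\mI$. Then
\[
\E\tr\,(\mX_1+\dots+\mX_k)^{-k}\le n\,(k\lambda)^{-k}.
\]
\end{lemma}

\begin{proof}
Let $\bar\mX:=k^{-1}\sum_i\mX_i$. Operator concavity of the logarithm gives $-k\log\bar\mX\preceq\sum_i\log\mX_i^{-1}$. Use the monotonicity of the trace exponential, followed by Imported Theorem~\ref{imp:lieb}:
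\[
\E\tr\bar\mX^{-k}
\le\E\tr\exp\Big(\sum_i\log\mX_i^{-1}\Big)
\le\tr\exp\Big(\sum_i\log\E\mX_i^{-1}\Big)
\le n\lambda^{-k}.
\]
Multiply by $k^{-k}$ to finish.
\end{proof}

\begin{remark}[One tree is not enough]\label{rem:k2r}
Let $G$ be the complete bipartite graph with two hubs and $r$ middle vertices. Every edge has $R_f\ge\frac12$. In every spanning tree, exactly one middle vertex is joined to both hubs. Let $\vx$ take the values $\pm1$ on the hubs and $0$ elsewhere. Form $\vy$ from $\vx$ by giving each leaf of the tree the value of its hub. Then
\[
\vx\tp\mL_G\vx=\vx\tp\mL_G\vy=2r,\qquad \vy\tp\mL_G\vy=4r-2,\qquad \vy\tp\mL_1\vy\le4 .
\]
Thus, the \emph{fixed} vector $\vx$ is always strongly correlated with a vector whose energy the tree underestimates by a factor of order $r$. In the normalization of Section~\ref{sec:reduction}, it follows that $\|\E\mW(T)^{-s}\|\gtrsim r^{s}$ for each $s\in(0,1]$. So Lemma~\ref{lem:multiply}, and its variants for smaller powers, cannot be applied usefully to the trees alone.
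\end{remark}

\subsection{One basis plus a Poisson sample}\label{sec:sprinkle}

The next lemma is the Poisson form of an identity of Derezi\'nski, Warmuth \& Hsu~\cite{DWH22}; see also~\cite{DLM20}. We include the short proof.

\begin{lemma}[Inverse moment after sprinkling]\label{lem:sprinkle}
Let $T$ be a determinantal basis, and let $N$ be an independent Poisson sample with rate $\lambda>0$. Then $\E\,\mW(T+N)^{-1}\preceq\lambda^{-1}\mI$.
\end{lemma}

\begin{proof}
Fix a count vector $a$. For each $n$-element set $B\subseteq\cE$, the Poisson distribution satisfies
\[
\Prob\{N=a-B\}=\Prob\{N=a\}\prod_{f\in B}\frac{a_f}{\lambda p_f}.
\]
Multiply by $\det(\bm V_B)^2$, and sum over $B$. The Cauchy--Binet formula yields
\[
\Prob\{T+N=a\}=\lambda^{-n}\,\Prob\{N=a\}\cdot\det\mW(a).
\]
The adjugate of a positive semidefinite matrix is positive semidefinite, so
\[
\E\,\mW(T+N)^{-1}
=\lambda^{-n}\,\E\big[\mathbf 1_{\{\det\mW(N)>0\}}\adj\mW(N)\big]
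\preceq\lambda^{-n}\,\E\adj\mW(N).
\]
Each count $a_f$ multiplies a rank-one matrix, so every minor of $\mW(a)$ is affine in each $a_f$ separately. By independence, $\E\adj\mW(N)=\adj(\lambda\mI)=\lambda^{n-1}\mI$.
\end{proof}

\begin{proposition}[Several bases plus a Poisson sample]\label{prop:sprinkled}
Let $T_1,\dots,T_k$ be determinantal bases, and let $N$ be a Poisson sample with rate $\Lambda>0$, all independent. Then
\[
\E\tr\,\mW(T_1+\dots+T_k+N)^{-k}\le n\,\Lambda^{-k}.
\]
\end{proposition}

\begin{proof}
The sample $N$ has the same distribution as a sum of $k$ independent Poisson samples $N^{(i)}$ with rate $\lambda=\Lambda/k$. Apply Lemmas~\ref{lem:sprinkle} and~\ref{lem:multiply} to the matrices $\mX_i=\mW(T_i+N^{(i)})$.
\end{proof}

\section{Simulating a Poisson sample with determinantal bases}\label{sec:simulate}

We now show that a few bases nearly contain a Poisson sample with a low rate. Section~\ref{sec:sampler} generates a basis one element at a time. Section~\ref{sec:overlap} shows that the early elements seldom obstruct a new one. Section~\ref{sec:coupling} constructs the coupling.

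\subsection{A sequential sampler}\label{sec:sampler}

We use a continuous-time version of the sampling algorithm of Hough et al.~\cite{HKPV06}.

\begin{definition}[Basis process]
The \emph{basis process} $(S(t):t\ge0)$ is the Markov chain on subsets of $\cE$ that starts from $S(0)=\emptyset$ and, in state $S$, adds the element $f$ at rate
\[
p_f\,(1-\varphi_f(S))=\|(\mI-\mP_S)\vv_f\|^2.
\]
\end{definition}

\begin{lemma}[Properties of the basis process]\label{lem:process}
The final state $T:=S(\infty)$ is a determinantal basis. Given $T$, its elements arrive at independent standard exponential times. Moreover,
\[
\E\,\mP_{S(t)}=(1-\e^{-t})\,\mI\quad\text{for all $t\ge0$.}
\]
\end{lemma}

\begin{proof}
The chain visits only linearly independent sets. Its total jump rate in state $S$ is $\tr(\mI-\mP_S)=n-|S|$. Hence, the probability density for adding $f_1,\dots,f_n$ at times $t_1<\dots<t_n$ equals
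\[
\prod_{i=1}^n\big\|(\mI-\mP_{\{f_1,\dots,f_{i-1}\}})\vv_{f_i}\big\|^2\cdot\exp\Big(-\sum_{i=1}^nt_i\Big)
=\det(\bm V_{\{f_1,\dots,f_n\}})^2\prod_{i=1}^n\e^{-t_i}.
\]
This formula gives the first two claims.

For the third, write $\bm r_f:=(\mI-\mP_S)\vv_f$. Adding $f$ increases the projector by $\bm r_f\bm r_f\tp/\|\bm r_f\|^2$, and this jump occurs at rate $\|\bm r_f\|^2$. The drift is therefore $\sum_f\bm r_f\bm r_f\tp=\mI-\mP_S$. Take expectations, and solve the resulting differential equation.
\end{proof}

In other words, $S(t)$ arises from $T$ by keeping each element independently with probability $1-\e^{-t}$. Consequently, if we keep each element of a determinantal basis independently with probability $\rho\in[0,1)$, the resulting set $S$ obeys
\begin{equation}\label{eq:mean-overlap}
\E\,\varphi_f(S)=\rho\quad\text{for every $f\in\cE$.}
\end{equation}

\subsection{Overlaps are small, even after conditioning}\label{sec:overlap}

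We will need a version of~\eqref{eq:mean-overlap} that holds conditionally on the basis. It follows from negative dependence.

\begin{importedtheorem}[Negative association {\cite{FM92}, \cite[Thm.~6.5]{Lyo03}}]\label{imp:na}
Let $T$ be a determinantal basis. If $F$ and $F'$ are increasing functions of $T$ that depend on disjoint subsets of the index set, then $\E[FF']\le\E F\cdot\E F'$.
\end{importedtheorem}

Fix an integer $m\ge2$. Give each element of $T$ an independent uniform color from $\{1,\dots,m\}$, and let $T^1,\dots,T^m$ be the color classes. Define
\begin{equation}\label{eq:xi}
\xi_f(T):=\E\Big[\sum_{c=1}^m\varphi_f(T^c)\ \Big|\ T\Big]=m\cdot\E\big[\varphi_f(T^1)\mid T\big].
\end{equation}

\begin{lemma}[Conditional overlaps]\label{lem:overlap}
For each $f\in\cE$, we have $\E\exp\xi_f(T)\le\e^2$. In addition, the basis process satisfies
\[
\E\big[\varphi_f(S(t))\mid T\big]\le\xi_f(T)/m\quad\text{for $0\le t\le1/m$.}
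\]
\end{lemma}

\begin{proof}
The colored basis is itself a determinantal basis for the vectors $\vv_{(g,c)}:=\vv_g/\sqrt m$, indexed by $\cE\times\{1,\dots,m\}$. Indeed, each coloring of a set $B$ has probability $m^{-n}\det(\bm V_B)^2$, and a set that repeats an element of $\cE$ has determinant zero.

The functions $\exp\varphi_f(T^c)$ are positive and increasing, and they depend on disjoint sets of indices. Apply Jensen's inequality, and then apply Imported Theorem~\ref{imp:na} repeatedly:
\[
\E\exp\xi_f(T)
\le\E\prod_{c=1}^m\exp\varphi_f(T^c)
\le\prod_{c=1}^m\E\exp\varphi_f(T^c)
\le\Big(1+\frac{\e-1}{m}\Big)^m\le\e^2.
\]
The third inequality uses $\e^x\le1+(\e-1)x$ on $[0,1]$, together with~\eqref{eq:mean-overlap} for $\rho=1/m$.

Given $T$, the set $S(t)$ keeps each element independently with probability $1-\e^{-t}\le1/m$. We can therefore couple it to lie inside $T^1$. The second claim follows because $\varphi_f$ is increasing.
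\end{proof}

\subsection{The coupling}\label{sec:coupling}

A single basis process adds $f$ more slowly than a Poisson process does, and the shortfall is the overlap. When several processes run in parallel, we need a ghost only if most of them have a large overlap with $f$ at the same moment.

\begin{proposition}[A Poisson sample inside several bases]\label{prop:coupling}
Fix integers $j\ge1$ and $m\ge2$, and set $M:=2j-1$. We can construct independent determinantal bases $T_1',\dots,T_M'$ and random count vectors $N$ and $\Gamma$ with the following properties.
\begin{enumerate}
\item The vector $N$ is a Poisson sample with rate $j/m$.
\item Entrywise, $N\le T_1'+\dots+T_M'+\Gamma$.
\item For each $f\in\cE$, we have $\E[\Gamma_f\mid T_1',\dots,T_M']=p_fz_f$, where
\[
0\le z_f\le\min\Big\{\frac jm,\ \frac1{4m}\Big(\frac{4\bar\xi_f}{m}\Big)^{j}\Big\}
\quad\text{and}\quad
\bar\xi_f:=\frac1M\sum_{i=1}^M\xi_f(T_i').
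\]
\end{enumerate}
\end{proposition}

\begin{proof}
Run $M$ independent basis processes $S_1,\dots,S_M$, and put $T_i':=S_i(\infty)$. At time $t$, the total rate at which the processes add $f$ is $p_fd_f(t)$, where
\[
d_f(t):=\sum_{i=1}^M\big(1-\varphi_f(S_i(t-))\big).
\]
Given the trajectories, build $N$ during the time interval $[0,1/m]$ from two independent sources.
\begin{itemize}
\item Whenever a process adds $f$ at time $t$, count this arrival in $N_f$ with probability $\min\{1,j/d_f(t)\}$.
\item Generate ghost arrivals of $f$ from a Poisson process with intensity $p_f\,(j-d_f(t))_+$. Count each of them in both $N_f$ and $\Gamma_f$.
\end{itemize}
The second property holds by construction.

The sets $S_i$ and the running counts in $N$ form a Markov chain. In every state of this chain, $N_f$ increases by one at rate
\[
p_f\min\{d_f,j\}+p_f\,(j-d_f)_+=j\,p_f,
\]
and two entries of $N$ never jump together. These rates do not depend on the state, so the entries of $N$ are independent Poisson processes. This proves the first property.

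For the third property, note that
\begin{equation}\label{eq:z}
z_f=\int_0^{1/m}\E\big[(j-d_f(t))_+\mid T_1',\dots,T_M'\big]\,\mathrm{d}t\le\frac jm .
\end{equation}
Fix $t$, and abbreviate $x_i:=\varphi_f(S_i(t-))$. Since $M=2j-1$, we have $j-d_f(t)=\sum_ix_i-j+1$. Let $\sigma_j$ denote the $j$th elementary symmetric polynomial in $M$ variables. We claim that
\begin{equation}\label{eq:symmetric}
\Big(\sum_{i=1}^Mx_i-j+1\Big)_+\le\sigma_j(x_1,\dots,x_M)\quad\text{for all $x\in[0,1]^M$.}
\end{equation}
To see why, let $B$ be a sum of independent Bernoulli variables with means $x_i$. By Jensen's inequality, the left-hand side is at most $\E(B-j+1)_+\le\E\binom Bj=\sigma_j(x)$.

Given the bases, the variables $x_1,\dots,x_M$ remain independent. By Lemma~\ref{lem:overlap}, the conditional mean of $x_i$ is at most $\xi_f(T_i')/m$. The polynomial $\sigma_j$ is multiaffine with nonnegative coefficients. Therefore,~\eqref{eq:symmetric} and Maclaurin's inequality give
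\[
\E\big[(j-d_f(t))_+\mid T_1',\dots,T_M'\big]
\le\sigma_j\Big(\frac{\xi_f(T_1')}{m},\dots,\frac{\xi_f(T_M')}{m}\Big)
\le\binom{2j-1}{j}\Big(\frac{\bar\xi_f}{m}\Big)^j .
\]
Finally, $\binom{2j-1}{j}\le4^{j-1}$. Substitute into~\eqref{eq:z}.
\end{proof}

\section{Proof of Theorem~\ref{thm:count}}\label{sec:count}

We assign $k$ of the bases to the role they play in Proposition~\ref{prop:sprinkled}. The other $M=2j-1$ bases simulate the Poisson sample.

\paragraph{Parameters.}
Define
\[
\Delta:=\e^{A/k},\qquad
u:=4+\frac{2A}{j},\qquad
m:=\big\lceil4u\Delta^{1/j}\big\rceil,\qquad
\Lambda:=\frac jm,\qquad
\theta_0:=\frac{\Lambda}{2\Delta}.
\]
Since $u\ge4$ and $\Delta\ge1$, we have $m\le\frac{17}4u\Delta^{1/j}$. Hence,
\[
\theta_0\ge\frac{2j}{17u}\,\Delta^{-1-1/j}\ge\frac{j^2}{34(j+A)}\,\Delta^{-1-1/j}=\theta(A).
\]
It suffices to count the eigenvalues of $\mW$ below $\theta_0$.

\paragraph{Step 1: Average out the ghosts.}
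Construct $T_1',\dots,T_M'$, $N$, and $\Gamma$ as in Proposition~\ref{prop:coupling}. Independently, draw determinantal bases $T_1,\dots,T_k$. We take $\mW$ to be the sum of the matrices associated with all $k+M$ bases. The second property of the coupling ensures that
\[
\mY:=\mW(T_1+\dots+T_k+N)\preceq\mW+\mW(\Gamma).
\]
Let $\mathcal F$ be the $\sigma$-algebra generated by all the bases. The third property of the coupling gives
\[
\mZ:=\E[\mW(\Gamma)\mid\mathcal F]=\sum_{f\in\cE}p_fz_f\,\vu_f\vu_f\tp .
\]
The function $\mX\mapsto\tr\mX^{-k}$ is convex and decreasing, so
\[
\tr\,(\mW+\mZ)^{-k}\le\E\big[\tr\,(\mW+\mW(\Gamma))^{-k}\mid\mathcal F\big]\le\E\big[\tr\mY^{-k}\mid\mathcal F\big].
\]
The sample $N$ has rate $\Lambda$, and it is independent of $T_1,\dots,T_k$. Thus, Proposition~\ref{prop:sprinkled} implies $\E\tr\,(\mW+\mZ)^{-k}\le n\Lambda^{-k}$. As a consequence,
\begin{equation}\label{eq:count1}
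\E\,\#\{\text{eigenvalues of $\mW+\mZ$ below $2\theta_0$}\}\le(2\theta_0)^k\,n\Lambda^{-k}=n\,\e^{-A}.
\end{equation}

\paragraph{Step 2: The averaged ghosts are small.}
Call an index $f$ \emph{crowded} if $\bar\xi_f>u$. By Lemma~\ref{lem:overlap}, the independence of the bases, and Markov's inequality,
\[
\Prob\{f\text{ is crowded}\}\le\e^{2M-Mu}\le\e^{-2-2A}.
\]
The last step uses $M\ge j\ge1$. If $f$ is not crowded, our choice of $m$ guarantees that
\[
z_f\le\frac1{4m}\Big(\frac{4u}{m}\Big)^j\le\frac{1}{4m\Delta}\le\frac{\theta_0}{2}.
\]
In view of~\eqref{eq:isotropy}, we obtain
\begin{equation}\label{eq:split}
\mZ\preceq\frac{\theta_0}2\,\mI+\mZ_{\mathrm c},
\quad\text{where}\quad
\mZ_{\mathrm c}:=\sum_{f\text{ crowded}}p_fz_f\,\vu_f\vu_f\tp .
\end{equation}
Every index satisfies $z_f\le\Lambda$, so $\E\tr\mZ_{\mathrm c}\le\Lambda n\,\e^{-2-2A}$. Because $\Delta\le\e^{A}$ and $4\e^{-2}<1$,
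\begin{equation}\label{eq:count2}
\E\,\#\{\text{eigenvalues of $\mZ_{\mathrm c}$ above $\theta_0/2$}\}
\le\frac{2}{\theta_0}\,\E\tr\mZ_{\mathrm c}
\le4\Delta\,n\,\e^{-2-2A}\le n\,\e^{-A}.
\end{equation}

\paragraph{Step 3: Count dimensions.}
Let $\mathcal U$ be the span of the eigenvectors of $\mW$ with eigenvalue below $\theta_0$. Let $\mathcal V$ be the span of the eigenvectors of $\mZ_{\mathrm c}$ with eigenvalue at most $\theta_0/2$. By~\eqref{eq:split}, each unit vector $\vx\in\mathcal U\cap\mathcal V$ satisfies $\vx\tp(\mW+\mZ)\vx<2\theta_0$. The Courant--Fischer theorem now shows that
\[
\dim\mathcal U\le\dim(\mathcal U\cap\mathcal V)+\operatorname{codim}\mathcal V
\le\#\{\text{eigenvalues of $\mW+\mZ$ below $2\theta_0$}\}+\operatorname{codim}\mathcal V.
\]
Take expectations, and apply~\eqref{eq:count1} and~\eqref{eq:count2}. We conclude that $\E\dim\mathcal U\le2n\e^{-A}$. \qed

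\section{Consequences for graphs}\label{sec:graphs}

This section proves the results on graphs that we stated in the introduction. Section~\ref{sec:reduction} passes from trees to determinantal bases, and Section~\ref{sec:largest} bounds the largest eigenvalue. Sections~\ref{sec:proof-main} and~\ref{sec:proof-example} complete the arguments.

\subsection{Spanning trees are determinantal bases}\label{sec:reduction}

Identify the range of $\mL_G$ with $\R^n$, and set $\vv_f:=\sqrt{w_f}\,\mL_G^{\dagger/2}\vb_f$. Then $\sum_f\vv_f\vv_f\tp=\mI$ and $p_f=w_fR_f$. By the matrix--tree theorem, a determinantal basis for this family is a random spanning tree of $G$; see~\cite{Lyo03}. On the range of $\mL_G$,
\begin{equation}\label{eq:reduction}
\mL_G^{\dagger/2}\,\mL_K\,\mL_G^{\dagger/2}=\frac1K\,\mW,
\quad\text{where}\quad
\mW=\sum_{i=1}^K\mW(T_i).
\end{equation}
Thus, the best constants $\alpha$ and $\beta$ in Definition~\ref{def:average} are the extreme eigenvalues of $\mW/K$.

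\subsection{The largest eigenvalue}\label{sec:largest}

The basis process gives a quick proof of an upper-tail bound like those in~\cite{KS18,KKS22}.

\begin{proposition}[Upper tail]\label{prop:upper}
For $K$ independent determinantal bases and each $A\ge0$,
\[
\Prob\{\lambda_{\max}(\mW)>3K+2A\}\le n\,\e^{-A}.
\]
\end{proposition}

\begin{proof}
Generate each basis $T_i$ with its own basis process $S_i$. Apply the construction from Proposition~\ref{prop:coupling} to each process separately, with $j=1$ and with the time interval $[0,1]$. In this case $d_f\le1$, so every arrival is counted. Summing over $i$, we obtain a Poisson sample $N$ with rate $K$ for which $\sum_iS_i(1)\le N$.

By Lemma~\ref{lem:process}, the conditional mean of $\sum_i\mW(S_i(1))$, given the bases, is $(1-\e^{-1})\mW$. Jensen's inequality and Imported Theorem~\ref{imp:lieb} yield
\[
\E\tr\exp\big((1-\e^{-1})\mW\big)
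\le\E\tr\exp\mW(N)
\le\tr\exp\Big(\sum_fKp_f(\e-1)\,\vu_f\vu_f\tp\Big)
=n\,\e^{K(\e-1)}.
\]
Apply Markov's inequality, noting that $3(1-\e^{-1})\ge\e-1$ and $2(1-\e^{-1})\ge1$.
\end{proof}

\subsection{Distortion and stretch}\label{sec:proof-main}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Set $A:=\log(4n/\delta)$. Choose an integer $j\ge1$ for which $k:=K-2j+1\ge1$. By Theorem~\ref{thm:count} and Proposition~\ref{prop:upper}, with probability at least $1-3n\e^{-A}\ge1-\delta$,
\[
\theta(A)\,\mI\preceq\mW\preceq(3K+2A)\,\mI.
\]
Through~\eqref{eq:reduction}, the right-hand inequality is the stated upper bound.

To simplify the lower bound, fix $\eta\in(0,1]$. The inequality $1+x\le b\,\e^{x/b}$ holds for $b\ge1$ and $x\ge0$. Use it with $x=A/j$ and $b=K/(\eta j)$ to obtain
\begin{equation}\label{eq:alpha}
\frac{\theta(A)}{K}\ge\frac{\eta}{34}\Big(\frac jK\Big)^2\exp\Big(-\Big[\Big(1+\frac1j\Big)\frac Kk+\eta\Big]\frac AK\Big).
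\end{equation}

For general $K\ge2$, select $j=\lfloor(K+2)/4\rfloor$ and $\eta=1$. Then $j\ge K/5$ and $k\ge K/2$. The bracket in~\eqref{eq:alpha} is at most $5$, and the prefactor is at least $1/850$.

When $K\ge50/\eps^2$, select $j=\lceil\eps K/10\rceil$ and $\eta=0.4\,\eps$. Then $1/j\le0.2\,\eps$ and $2j-1\le0.22\,\eps K$, so $K/k\le1+0.3\,\eps$. The bracket is at most $(1+0.2\,\eps)(1+0.3\,\eps)+0.4\,\eps\le1+\eps$, and the prefactor is at least $\eps^3/8500$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stretch}]
Apply Theorem~\ref{thm:count} with $k=3$ and $j=1$, so that $K=4$ and $\theta(A)=\e^{-2A/3}/(34(1+A))$. Group the eigenvalues of $\mW$ into the intervals $[\theta(0),\infty)$ and $[\theta(a+1),\theta(a))$ for integers $a\ge0$. We find that
\[
\E\tr\mW^{-1}\le34\,n+\sum_{a=0}^\infty\frac{2n\,\e^{-a}}{\theta(a+1)}
=34\,n+68\,\e^{2/3}\,n\sum_{a=0}^\infty(a+2)\,\e^{-a/3}.
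\]
The series converges. By~\eqref{eq:reduction}, $\tr(\mL_4^\dagger\mL_G)=4\tr\mW^{-1}$.
\end{proof}

\subsection{A chain of cycles}\label{sec:proof-example}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Take $\ell^{K-1}$ disjoint cycles of length $\ell$. They use $\ell^K\le n$ vertices; add isolated vertices to reach $n+1$. Join the pieces in a chain with single edges, using each cycle vertex at most once. The resulting graph $G$ is connected, and its maximum degree is three.

A random spanning tree omits one uniformly random edge from each cycle, independently. In a given cycle, all $K$ trees omit the same edge with probability $\ell^{1-K}$. So this coincidence occurs in some cycle with probability at least
\[
1-(1-\ell^{1-K})^{\ell^{K-1}}\ge1-1/\e .
\]
Assume that it does, and fix such a cycle.

Let $H$ be a graph supported on the union of the trees, with weights $h_f\ge0$, and suppose that $\alpha\mL_G\preceq\mL_H\preceq\beta\mL_G$. The relation $h_f\vb_f\vb_f\tp\preceq\beta\mL_G$ implies $h_fR_f\le\beta$. A cycle edge has $R_f=(\ell-1)/\ell$, so its weight is at most $\beta\ell/(\ell-1)$.

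Define a vector $\vx$ that takes the values $0,1,\dots,\ell-1$ along our cycle, from one end of the omitted edge to the other. Extend $\vx$ so that it is constant across every edge outside this cycle. Then
\[
\vx\tp\mL_G\vx=(\ell-1)+(\ell-1)^2=\ell(\ell-1)
\quad\text{and}\quad
\vx\tp\mL_H\vx\le\beta\ell .
\]
It follows that $\beta/\alpha\ge\ell-1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tradeoff}]
If $n^{1/K}\ge3$, then Theorem~\ref{thm:example} gives $D(n,K)\ge n^{1/K}-2\ge\frac13n^{1/K}$, because $1-1/\e>\frac12$. Otherwise, the lower bound follows from $D(n,K)\ge1$.

For the upper bounds, apply Theorem~\ref{thm:trees} with $\delta=\frac14$, and write $A=\log(16n)$. Since $3+2A/K\le3\e^{A/K}$, the first estimate gives $D(n,K)\le2550\,(16n)^{6/K}\le\mathrm{C}\,n^{6/K}$.

When $K\ge50/\eps^2$, use $3+2A/K\le3\eps^{-1}\e^{\eps A/K}$ together with the second estimate. The result is
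\[
D(n,K)\le\mathrm{C}\,\eps^{-4}\,n^{(1+2\eps)/K}.
\]
Suppose that $K\to\infty$ and $K=o(\log n)$. Then $n^{1/K}\to\infty$, so constant factors do not affect the limiting exponent. For each fixed $\eps$, the ratio $K\log D(n,K)/\log n$ has all its limit points in $[1,1+2\eps]$. Let $\eps$ tend to zero.
\end{proof}

\subsection{Discussion: What remains open}\label{sec:discussion}

For a fixed number $K$ of trees, our results place the worst-case exponent between
\[
\frac1K
\quad\text{and}\quad
\min_{1\le j\le K/2}\ \frac{1+1/j}{K-2j+1}=\frac1K+\cO(K^{-3/2}).
\]
The gap arises because the trees that simulate the Poisson sample make no other contribution.

\begin{openproblem}[Two trees]
What is the exact exponent for each fixed $K$? For $K=2$, we know only that it lies between $\frac12$ and $2$.
\end{openproblem}

Theorem~\ref{thm:stretch} controls effective resistances on average over the edges. We do not know whether the corresponding statement holds in each direction.

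\begin{openproblem}[Individual resistances]
Is there a constant $K$ for which $\E\,\mL_K^\dagger\preceq\mathrm{C}\,\mL_G^\dagger$ holds for every connected weighted graph?
\end{openproblem}

\section{Conclusion}\label{sec:conclusion}

An average of $K$ random spanning trees approximates every graph with spectral distortion $\cO(n^{6/K})$, and the worst-case exponent is asymptotic to $1/K$. The same guarantee holds for repeated volume sampling of the rows of a matrix. These results describe the range below $\log n$ trees, where matrix Chernoff inequalities give no lower bound on the spectrum.

\end{document}
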